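\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=false]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{ques}[prop]{Question}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}

\def\bA{{\mathbb A}}
\def\bC{{\mathbb C}}
\def\bP{{\mathbb P}}
\def\cD{{\mathcal D}}
\def\cK{{\mathcal K}}
\def\cO{{\mathcal O}}
\def\fm{{\mathfrak m}}
\def\dd{{\mathrm d}}
\def\id{\mathrm{id}}
\def\ev{\mathrm{ev}}
\def\pr{\mathrm{pr}}
\def\Jac{\mathrm{Jac}}
\def\Cr{\mathrm{Cr}}
\def\Bir{\mathrm{Bir}}
\def\GL{\mathsf{GL}}
\def\SL{\mathsf{SL}}
\def\PGL{\mathsf{PGL}}
\def\PSL{\mathsf{PSL}}

\begin{document}
\title{Explicit generators of the stable Cremona group}
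\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every birational automorphism of projective space, in any dimension and over any field, becomes a product of three bilinear transformations after adding variables. Over an infinite field, the stable Cremona group is therefore generated by affine linear maps and the inversions of finite-dimensional algebras, whose structure constants are completely arbitrary. We also obtain a normal form for birational involutions up to stable conjugacy, explicit generators for the smallest non-trivial normal subgroup, and stable liftings of Cremona transformations to characteristic zero and to non-commuting variables.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Fix a field $\Bbbk$, and write $\Cr_n(\Bbbk)$ for the group of birational automorphisms of $\bP^n$ over $\Bbbk$. An element of this group is an $n$-tuple of rational functions that can be inverted rationally, and a general tuple cannot. One of the oldest problems in the subject asks for a supply of maps, invertible by their very form, from which all the others are obtained by composition. Noether and Castelnuovo solved it for the plane. Put
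\[
\sigma_n\colon (x_1,\ldots,x_n)\mapsto(x_1^{-1},\ldots,x_n^{-1}).
\]

\begin{theo}[\cite{Noether,Castelnuovo}]\label{theo:NC}
If $\Bbbk$ is algebraically closed, then every element of $\Cr_2(\Bbbk)$ is a word in $\sigma_2$ and elements of $\PGL_3(\Bbbk)$.
\end{theo}

For $n\geq3$ the problem goes back at least to Enriques, see \cite[Section 1.C]{BLZ}, and the main known results are negative. Hudson and Pan showed that maps of bounded degree do not generate $\Cr_n(\bC)$ \cite{Hudson,Pan}. By Blanc, Lamy and Zimmermann, linear and de Jonqui\`eres maps do not generate it either \cite{BLZ}. Lin and Shinder introduced an additive invariant $c$ that vanishes on \emph{pseudo-regularizable} maps, the maps conjugate to an isomorphism in codimension~$1$. Loginov and Zhang carried their examples over to the group $\Bir_\bC(\bP^n,\omega_n)$ of maps preserving $\omega_n=\dd\log x_1\wedge\cdots\wedge\dd\log x_n$.

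\begin{theo}[\cite{SL,LZ}]\label{theo:SL}
Let $n\geq4$. Pseudo-regularizable elements generate a proper subgroup of $\Cr_n(\bC)$, and the same is true in $\Bir_\bC(\bP^n,\omega_n)$.
\end{theo}

We consider all dimensions at once. Adding a variable, $\varphi\mapsto\varphi\times\id$, embeds $\Cr_n(\Bbbk)$ in $\Cr_{n+1}(\Bbbk)$. The union
\[
\Cr_\infty(\Bbbk)=\bigcup_{n\geq1}\Cr_n(\Bbbk)
\]
is the \emph{stable Cremona group}, see \cite{Popov}. The obstruction behind Theorem~\ref{theo:SL} survives in this group. Nevertheless, we show that the generation problem for $\Cr_\infty(\Bbbk)$ has a complete answer, close in form to Theorem~\ref{theo:NC}.

Let $A$ be the space $\Bbbk^N$ with any bilinear multiplication. No identity, such as associativity or commutativity, is assumed. After adjoining a unit, the equation $(1+x)(1+y)=1$ reads
\begin{equation}\label{eqn:inversion}
x+y+x\cdot y=0.
\end{equation}
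It is linear in $y$ for fixed $x$, linear in $x$ for fixed $y$, and both linear systems are invertible at the origin. Thus $x\mapsto y$ is an element $\sigma_A\in\Cr_N(\Bbbk)$ for \emph{every} choice of the $N^3$ structure constants. We call it the \emph{inversion} of $A$. Coordinatewise multiplication gives $\sigma_N$, in the coordinates $1+x_i$. More generally, a Cremona transformation is \emph{bilinear} if it is obtained by solving $N$ equations that have degree at most one in $x$ and at most one in $y$ (see Definition~\ref{defi:bilinear}). Our main result is the following.

\begin{theo}[Corollary~\ref{coro:main}]\label{theo:main}
Let $\Bbbk$ be any field and let $\varphi\in\Cr_n(\Bbbk)$. For some $N\geq n$, the map $\varphi\times\id\in\Cr_N(\Bbbk)$ is a product of three bilinear transformations. If $\Bbbk$ is infinite, then
\[
\varphi\times\id=L_0\circ\sigma_{A_1}\circ L_1\circ\sigma_{A_2}\circ L_2\circ\sigma_{A_3}\circ L_3
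\]
for some $N$-dimensional algebras $A_i$ and affine linear automorphisms $L_i$ of $\bA^N$. In particular, over an infinite field, $\Cr_\infty(\Bbbk)$ is generated by affine linear maps and inversions of finite-dimensional algebras.
\end{theo}

In each dimension, then, the non-linear generators form a single family parametrized by an affine space. This is different from lowering the degree by adding variables, as Bass, Connell and Wright did for polynomial maps \cite{BCW}. Invertibility of a map of degree two or three is still an intricate system of equations on its coefficients, so a degree bound does not produce a list of generators. In Theorem~\ref{theo:main} no equations remain.

The same construction gives a normal form for involutions up to conjugacy.

\begin{theo}[Proposition~\ref{prop:involution}]\label{theo:inv}
Assume that $\mathrm{char}\,\Bbbk\neq2$. Every involution in $\Cr_\infty(\Bbbk)$ is conjugate to a bilinear transformation each of whose equations is symmetric or skew-symmetric in $x$ and $y$.
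\end{theo}

In classical terms, such a map sends a point to the intersection of its polar hyperplanes with respect to a collection of quadrics and linear line complexes.

In finite rank, Cremona groups have many non-abelian quotients \cite{CL,BLZ,BSY}. The stable group behaves like the stable general linear group instead.

\begin{theo}[Proposition~\ref{prop:normal}, Corollary~\ref{coro:simplegen}]\label{theo:normal}
The commutator subgroup of $\Cr_\infty(\Bbbk)$ is simple and lies in every non-trivial normal subgroup. It is generated by the bilinear involutions
\[
(x,x')\mapsto(\beta^{-1}(x'),\beta(x)),
\]
where $\beta$ is bilinear in an even number of variables. Each of its cosets contains a bilinear transformation.
\end{theo}

Since the generators are subject to no equations, they can be lifted wherever their coefficients can. This gives the next result.

\begin{theo}[Corollary~\ref{coro:lift}, Corollary~\ref{coro:nc}]\label{theo:lift}
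After adding variables,
\begin{enumerate}
\item every Cremona transformation in positive characteristic lifts to characteristic zero;
\item every Cremona transformation lifts to an automorphism of the free skew field.
\end{enumerate}
\end{theo}

Bilinear transformations are classical. They include the quadratic maps of $\bP^2$ and the determinantal cubo-cubic maps of $\bP^3$, see \cite{Hudson,GP} and \cite[Chapter 7]{Dolgachev}. Russo and Simis \cite{RS} used linear syzygies to test birationality. Our main tool also involves linear syzygies, but it applies to a map $y=\varphi(x)$ whose own components may have none. We observe that the relations among all monomials $x^\alpha y^\gamma$ of bounded degree have one basis that is linear in $x$ and another that is linear in $y$. Equating a general combination of the first basis with a general combination of the second gives one equation more than there are new variables. Doing this $n$ times supplies the $n$ equations needed to determine $y$ from $x$. To our knowledge this construction is new.

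The other ingredients are borrowed. The proof of Proposition~\ref{prop:fibre} uses the linearization of rational functions familiar from the work of Higman and Cohn, see \cite[Chapter 4]{Cohn}. The simplicity assertion in Theorem~\ref{theo:normal} follows the pattern of Whitehead's lemma and is independent of Theorem~\ref{theo:main}. In affine geometry, lifting by means of extra variables appears in the work of Asanuma \cite{Asanuma}. Non-commutative lifts of plane Cremona transformations were constructed by Usnich \cite{Usnich}.

We do not solve the generation problem in a fixed dimension. Bilinear maps of $\bP^n$ have degree at most $n$, so by the theorem of Hudson and Pan the extra variables in Theorem~\ref{theo:main} cannot be avoided. Our construction also does not respect $\omega_n$, although it does give explicit generators for maps preserving $\dd x_1\wedge\cdots\wedge\dd x_n$ (Corollary~\ref{coro:volume}). Two problems suggest themselves.

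\begin{ques}
Is the union of the groups $\Bir_\Bbbk(\bP^n,\omega_n)$ generated by countably many families, each parametrized by an open subset of an affine space?
\end{ques}

\begin{ques}
Is the commutator subgroup of $\Cr_\infty(\Bbbk)$ generated by linear and de Jonqui\`eres maps?
\end{ques}

The paper is arranged as follows. Section~\ref{sect:pre} collects elementary facts on bilinear maps. Theorem~\ref{theo:main} is proved in Section~\ref{sect:main}, over an arbitrary local ring. Section~\ref{sect:group} contains the proofs of Theorems~\ref{theo:inv} and~\ref{theo:normal}, and Section~\ref{sect:lift} that of Theorem~\ref{theo:lift}. In Section~\ref{sect:c} we use the invariant $c$ to show that the special members of our family of generators cannot be discarded.

\section{Preliminaries}\label{sect:pre}
From now on, $R$ is a commutative local ring with maximal ideal $\fm$ and residue field $\Bbbk$ of any characteristic. Only Corollary~\ref{coro:lift} needs the case $R\neq\Bbbk$.

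\subsection{Cremona groups over local rings}
For variables $x=(x_1,\ldots,x_n)$, let $R(x)$ be the localization of $R[x]$ at the prime ideal $\fm R[x]$. It is a local ring with residue field $\Bbbk(x)$. A polynomial is a unit in $R(x)$ exactly when its reduction modulo $\fm$ is non-zero. For further variables $s$, we have $R(x)(s)=R(x,s)$.

Let $\Cr_n(R)$ be the set of tuples $\varphi\in R(x)^n$ for which the substitution $x\mapsto\varphi(x)$ defines an $R$-automorphism $\varphi^*$ of $R(x)$. It is a group under composition. We define $\Cr_\infty(R)$ as in the introduction. A surjection of local rings $R\to R'$ induces a homomorphism $\Cr_\infty(R)\to\Cr_\infty(R')$.

A matrix $G\in\GL_m(R(x))$ defines the \emph{fiberwise linear} map
\[
\ell_G\in\Cr_{n+m}(R),\qquad \ell_G(x,s)=(x,G(x)s).
\]
Clearly, $\ell_{GG'}=\ell_G\circ\ell_{G'}$.

\subsection{Bilinear transformations}
A \emph{bilinear system} over $R$ is a tuple $B$ of polynomials
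\begin{equation}\label{eqn:system}
B_i(X,Y)=\sum_{j,l=0}^N b_{ijl}X_jY_l,\qquad i=1,\ldots,N,\quad b_{ijl}\in R,
\end{equation}
where $X_0=Y_0=1$. Consider the $N\times N$ determinants
\[
\Delta(X)=\det\left(\frac{\partial B}{\partial Y}\right),\qquad
\Delta'(Y)=\det\left(\frac{\partial B}{\partial X}\right).
\]
If $\Delta(X)$ is a unit in $R(X)$, then the equations $B(X,Y)=0$ have a unique solution $Y=\beta(X)$ in $R(X)^N$.

\begin{defi}\label{defi:bilinear}
The system $B$ is \emph{non-degenerate} if both $\Delta(X)$ and $\Delta'(\beta(X))$ are units in $R(X)$. In this case, $\beta$ is called a \emph{bilinear transformation}.
\end{defi}

We do not require the zero locus of $B$ to be irreducible.

\begin{lemm}\label{lemm:basic}
Non-degeneracy depends only on the residues of the coefficients $b_{ijl}$ in $\Bbbk$, and it is a Zariski open condition on them. If $B$ is non-degenerate, then $\beta\in\Cr_N(R)$, its inverse is defined by the system $B(Y,X)$, and $\beta\times\id$ is again bilinear.
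\end{lemm}
\begin{proof}
By Cramer's rule, $\Delta(X)^N\Delta'(\beta(X))$ is given by a polynomial $D(X)$ whose coefficients are universal integer polynomials in the $b_{ijl}$. Non-degeneracy means that $\Delta D$ has non-zero reduction. This proves the first assertion.

Let $B$ be non-degenerate. Then $\Delta'$ has non-zero reduction, so the system has a unique solution $X=\beta'(Y)$ in $R(Y)^N$, with denominator $\Delta'(Y)$. As $\Delta'(\beta(X))$ is a unit, uniqueness gives $\beta'(\beta(X))=X$. Hence the reductions of $\beta$ and $\beta'$ are mutually inverse birational maps. It follows that substituting $\beta$ or $\beta'$ into a polynomial with non-zero reduction gives a unit. So both substitutions extend to the localized rings, and $\Delta(\beta'(Y))$ is a unit. Uniqueness now gives $\beta(\beta'(Y))=Y$. For the last assertion, add the equation $Y_{N+1}=X_{N+1}$.
\end{proof}

\subsection{Inversion in algebras}
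For the system \eqref{eqn:inversion}, we have $\Delta(0)=\Delta'(0)=1$ and $\beta(0)=0$, so it is non-degenerate. Up to coordinates, there are no other examples.

\begin{lemm}\label{lemm:algebra}
Over an infinite field $\Bbbk$, every bilinear transformation has the form $L\circ\sigma_A\circ L'$, where $A$ is an algebra and $L,L'$ are affine linear automorphisms.
\end{lemm}
\begin{proof}
Choose $a\in\Bbbk^N$ with $\Delta(a)\neq0$ and $\Delta'(\beta(a))\neq0$. Then
\[
B(a+X,\beta(a)+Y)=PX+QY+C(X,Y),
\]
where $P,Q\in\GL_N(\Bbbk)$ and $C$ is a bilinear map. In the coordinates $x=PX$ and $y=QY$, this is the system \eqref{eqn:inversion} for the multiplication $x\cdot y=C(P^{-1}x,Q^{-1}y)$.
\end{proof}

\subsection{Volume forms}
Differentiating the identity $B(X,\beta(X))=0$, we find the Jacobian determinant
\begin{equation}\label{eqn:jac}
\Jac(\beta)=(-1)^N\,\frac{\Delta'(\beta(X))}{\Delta(X)}.
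\end{equation}
Up to sign, $\beta$ therefore pulls back $\dd Y_1\wedge\cdots\wedge\dd Y_N/\Delta'$ to $\dd X_1\wedge\cdots\wedge\dd X_N/\Delta$. Over a field, these two forms have no zeros on $\bP^N$, since $\Delta$ and $\Delta'$ have degree at most $N$. For the system $X_iY_i=1$, which defines $\sigma_N$, both are equal to $\omega_N$.

\section{Factorization into bilinear maps}\label{sect:main}
Theorem~\ref{theo:main} rests on two propositions. The first says that any Cremona transformation is covered by a bilinear one that is linear along the fibers.

\begin{prop}\label{prop:extension}
Let $\varphi\in\Cr_n(R)$, and write
\[
\varphi=\left(\frac{p_1}{p_0},\ldots,\frac{p_n}{p_0}\right),\qquad
\varphi^{-1}=\left(\frac{q_1}{q_0},\ldots,\frac{q_n}{q_0}\right),
\]
where the $p_j$ and $q_j$ are polynomials of degree at most $d$, and $p_0,q_0$ have non-zero reduction. Put $M=\binom{n+d}{n}^2-1$. Then there is a matrix $G\in\GL_M(R(x))$ such that the map
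\[
\Phi(x,s_1,\ldots,s_n)=(\varphi(x),G(x)s_1,\ldots,G(x)s_n)
\]
is bilinear. Here each $s_l$ is a column of $M$ variables.
\end{prop}

The second removes the fiberwise linear part.

\begin{prop}\label{prop:fibre}
Let $G\in\GL_m(R(x))$. After adding variables, $\ell_G\times\id=\gamma_1\circ\gamma_2$ for some bilinear transformations $\gamma_1$ and $\gamma_2$, which are themselves fiberwise linear.
\end{prop}

We now write down all the maps involved.

\subsection{Constructing the syzygies}\label{sect:syz}
Put $K=R(x)$ and $y=\varphi(x)\in K^n$. Then $p_0(x)$ and $q_0(y)$ are units in $K$, and
\begin{equation}\label{eqn:pq}
p_0(x)\,y_j=p_j(x),\qquad q_0(y)\,x_j=q_j(y),\qquad j=1,\ldots,n.
\end{equation}
Let $\xi$ and $\eta$ be two new $n$-tuples of independent variables. Let $U\subset R[\xi,\eta]$ be the module of polynomials of degree at most $d$ in $\xi$ and at most $d$ in $\eta$. It is free of rank $M+1$. Denote by $J\colon U\to U$ the involution exchanging $\xi$ and $\eta$. Consider the $K$-linear evaluation map
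\[
\ev\colon U\otimes_RK\to K,\qquad f(\xi,\eta)\mapsto f(x,y).
\]
Since $\ev(1)=1$, its kernel $\cK$ is a free $K$-module of rank $M$.

Let $u$ run over the $M$ monomials in $U$ other than $1$. For each of them, define $\mu_u^p(X)\in U\otimes R[X]$ by
\[
\mu^p_u(X)=
\begin{cases}
(\xi_i-X_i)\,\dfrac{u}{\xi_i}&\text{if $u$ involves $\xi$,}\\[10pt]
\bigl(p_0(\xi)\eta_j-p_j(\xi)\bigr)\dfrac{u}{\eta_j}&\text{if $u$ is a monomial in $\eta$ alone.}
\end{cases}
\]
Here $i$ is the least index such that $\xi_i$ divides $u$, and $j$ is the least index such that $\eta_j$ divides $u$. Define $\mu_u^q$ by the same formula with $q$ in place of $p$, and put
\[
\mu_u(X)=\mu_u^p(X),\qquad \lambda_u(Y)=J\bigl(\mu_u^q(Y)\bigr).
\]
These have degree at most one in $X$ and in $Y$, respectively. Note that
\begin{equation}\label{eqn:first}
\mu_{\xi_l}(X)=\xi_l-X_l,\qquad\lambda_{\xi_l}(Y)=\eta_l-Y_l,\qquad l=1,\ldots,n.
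\end{equation}

\begin{lemm}\label{lemm:bases}
The elements $\mu_u(x)$ form a basis of $\cK$. So do the elements $\lambda_u(y)$.
\end{lemm}
\begin{proof}
By \eqref{eqn:pq}, every $\mu_u(x)$ lies in $\cK$. We compute modulo their $K$-span. Using the elements of the first kind and induction on the degree, we get
\[
f(\xi)\,v\equiv f(x)\,v
\]
for every polynomial $f$ of degree at most $d$ and every monomial $v\in U$ in $\eta$ alone. If $v\neq1$, the element $\mu_v(x)$ then gives
\[
p_0(x)\,v\equiv p_j(x)\,\frac{v}{\eta_j}
\]
for the appropriate $j$. As $p_0(x)$ is a unit, this says that $v\equiv y_j\cdot v/\eta_j$. A second induction shows that $w\equiv\ev(w)\cdot1$ for all $w\in U\otimes K$. Hence the $\mu_u(x)$ generate $\cK$. Any $M$ generators of a free module of rank $M$ over a commutative ring form a basis. The second assertion follows by exchanging the roles of $(x,\xi,p)$ and $(y,\eta,q)$.
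\end{proof}

\subsection{Constructing the map $\Phi$}\label{sect:Phi}
Let $G\in\GL_M(K)$ be the change of basis matrix, so that
\begin{equation}\label{eqn:G}
\sum_u a_u\lambda_u(y)=\sum_u(Ga)_u\,\mu_u(x)\qquad\text{for all } a\in K^M.
\end{equation}
Take $X=(X_1,\ldots,X_n)$ and $s=(s_{lu})$ as source variables, and $Y=(Y_1,\ldots,Y_n)$ and $t=(t_{lu})$ as target variables, where $l=1,\ldots,n$. Consider the $U$-valued equations
\begin{equation}\label{eqn:key}
F_l:=\sum_u s_{lu}\,\lambda_u(Y)-\sum_u t_{lu}\,\mu_u(X)=0,\qquad l=1,\ldots,n.
\end{equation}
In a basis of $U$, these are $n(M+1)$ scalar equations. There are also $n+nM$ variables on each side. Every equation has degree at most one in $(X,s)$ and at most one in $(Y,t)$. Thus \eqref{eqn:key} is a bilinear system.

\begin{proof}[Proof of Proposition~\ref{prop:extension}]
We show that \eqref{eqn:key} is non-degenerate and defines $\Phi$. Set $X=x$ and work over the local ring $K(s)=R(x,s)$. The derivative of \eqref{eqn:key} with respect to $(Y,t)$ is a linear map
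\[
K(s)^n\oplus K(s)^{nM}\longrightarrow (U\otimes K(s))^n.
\]
By Lemma~\ref{lemm:bases}, it maps the second summand isomorphically onto $(\cK\otimes K(s))^n$. Via $\ev$, the quotient of the target by this submodule is $K(s)^n$. The induced map on quotients is given by the $n\times n$ matrix $\Xi$ with entries
\[
\Xi_{lj}=\sum_u s_{lu}\,\ev\left(\frac{\partial\lambda_u}{\partial Y_j}\right)\in K[s].
\]
Specialize $s_{lu}$ to $1$ if $u=\xi_l$ and to $0$ otherwise. By \eqref{eqn:first}, $\Xi$ becomes minus the identity matrix. So the polynomial $\det\Xi\in K[s]$ is non-zero modulo the maximal ideal of $K$, and hence is a unit in $K(s)$. Therefore $\Delta(x,s)$ is a unit.

It follows that \eqref{eqn:key} has exactly one solution $(Y,t)$ over $K(s)$. By \eqref{eqn:G}, this solution is
\[
Y=y,\qquad t_l=Gs_l,
\]
which is $\Phi(x,s)$.

Now set $Y=y$, work over $K(t)$, and differentiate with respect to $(X,s)$. Since the $\lambda_u(y)$ form a basis of $\cK$, the same argument reduces invertibility of this derivative to that of the matrix with entries
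\[
-\sum_u t_{lu}\,\ev\left(\frac{\partial\mu_u}{\partial X_j}\right)\in K[t].
\]
By \eqref{eqn:first}, this matrix specializes to the identity. Hence $\Delta'(y,t)$ is a unit in $K(t)$. The substitution $t_l=Gs_l$ is an isomorphism $K(t)\to K(s)$, so $\Delta'(\Phi(x,s))$ is a unit, as required.
\end{proof}

\begin{exam}
Eliminating $t$ from \eqref{eqn:key} leaves the equations $\Xi\cdot(Y-\varphi(x))=0$. Their coefficients depend on $s$, but their solution does not. In the smallest case, $n=d=1$ and $\varphi(x)=1/x$, number the monomials $\xi,\xi\eta,\eta$ by $1,2,3$ and omit the index $l$. The system is
\[
Ys_1+s_3=Xt_1+t_3,\qquad -Ys_2=t_1,\qquad s_1=-Xt_2,\qquad s_2+s_3=t_2+t_3,
\]
and elimination gives $(s_1+Xs_2)(Y-1/X)=0$.
\end{exam}

\subsection{Constructing the maps $\gamma_1$ and $\gamma_2$}
We keep the notation $K=R(x)$. By a \emph{pencil} we mean a square matrix, invertible over $K$, whose entries are polynomials in $x$ of degree at most one. If $P$ and $Q$ are pencils of the same size, then $\ell_{P^{-1}Q}$ is bilinear. Indeed, it is defined by the system
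\begin{equation}\label{eqn:pencil}
Y=X,\qquad P(X)\,t=Q(Y)\,s,
\end{equation}
for which $\Delta=\pm\det P(X)$ and $\Delta'=\pm\det Q(Y)$.

The next lemma is the standard linearization of rational functions.

\begin{lemm}\label{lemm:realization}
Every matrix over $K$ can be written as $CT^{-1}D$, where $T$ is a pencil and $C,D$ are rectangular matrices over $R$.
\end{lemm}
\begin{proof}
Taking $T$ block diagonal, with one block for each entry, we reduce to $1\times1$ matrices. The elements of $K$ of the required form include $R$. They include each $x_i$, which is an entry of the inverse of $\left(\begin{smallmatrix}1&-x_i\\0&1\end{smallmatrix}\right)$. Block diagonal matrices show that they are closed under addition. If $f=CT^{-1}D$ and $f'=C'T'^{-1}D'$, then
\[
ff'=\begin{pmatrix}C&0\end{pmatrix}
\begin{pmatrix}T&-DC'\\0&T'\end{pmatrix}^{-1}
\begin{pmatrix}0\\D'\end{pmatrix}.
\]
If $f$ is a unit, then $\left(\begin{smallmatrix}T&D\\C&0\end{smallmatrix}\right)$ has determinant $-f\det T$, and the last diagonal entry of its inverse is $-f^{-1}$. So all elements of $K$ are obtained.
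\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fibre}]
Write $G=CT^{-1}D$ as in Lemma~\ref{lemm:realization}, and put
\[
P_1=\begin{pmatrix}1&-C\\0&T\end{pmatrix},\quad
Q_1=\begin{pmatrix}0&-C\\D&T\end{pmatrix},\quad
P_2=\begin{pmatrix}1&0\\D&T\end{pmatrix},\quad
Q_2=\begin{pmatrix}1&0\\0&T\end{pmatrix}.
\]
Multiplying out, we find
\[
P_1\begin{pmatrix}G&0\\0&T^{-1}\end{pmatrix}P_2
=\begin{pmatrix}G-CT^{-1}D&-C\\D&T\end{pmatrix}=Q_1.
\]
Hence $Q_1$ is invertible over $K$, all four matrices are pencils, and
\[
\begin{pmatrix}G&0\\0&1\end{pmatrix}=(P_1^{-1}Q_1)(P_2^{-1}Q_2).
\]
By \eqref{eqn:pencil}, we can take $\gamma_i=\ell_{P_i^{-1}Q_i}$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:main}}

\begin{coro}\label{coro:main}
For every $\varphi\in\Cr_n(R)$ there is $N\geq n$ such that $\varphi\times\id\in\Cr_N(R)$ is a product of three bilinear transformations. If $R$ is an infinite field, each factor has the form $L\circ\sigma_A\circ L'$ with $L,L'$ affine linear.
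\end{coro}
\begin{proof}
Take $\Phi$ and $G$ from Proposition~\ref{prop:extension}, and let $H$ be the block diagonal matrix with $n$ blocks equal to $G^{-1}$. Then $\varphi\times\id=\Phi\circ\ell_H$. Apply Proposition~\ref{prop:fibre} to $H$. After adding more variables, we obtain
\[
\varphi\times\id=(\Phi\times\id)\circ\gamma_1\circ\gamma_2.
\]
The first factor is bilinear by Lemma~\ref{lemm:basic}. The last assertion is Lemma~\ref{lemm:algebra}.
\end{proof}

\begin{coro}\label{coro:volume}
Let $\varphi\in\Cr_n(\Bbbk)$ preserve the form $\dd x_1\wedge\cdots\wedge\dd x_n$. After adding variables, $\varphi$ is a product of three volume preserving maps of the form
\[
(X,t)\mapsto\left(\beta(X),\ (-1)^N\frac{\Delta(X)}{\Delta'(\beta(X))}\,t\right),
\]
where $\beta\in\Cr_N(\Bbbk)$ is bilinear.
\end{coro}
\begin{proof}
For $\psi\in\Cr_N(\Bbbk)$, put $\widehat\psi(X,t)=(\psi(X),t/\Jac(\psi)(X))$. This map has Jacobian $1$, and $\psi\mapsto\widehat\psi$ is a homomorphism by the chain rule. If $\Jac(\psi)=1$, then $\widehat\psi=\psi\times\id$. Apply this homomorphism to the factorization in Corollary~\ref{coro:main} and use \eqref{eqn:jac}.
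\end{proof}

\section{Involutions and normal subgroups}\label{sect:group}
In this section, $R=\Bbbk$ is a field.

\subsection{A normal form for involutions}
Call a bilinear system \emph{polar} if $B_i(Y,X)=\pm B_i(X,Y)$ for every $i$, with a sign that may depend on $i$. By Lemma~\ref{lemm:basic}, a non-degenerate polar system defines a map equal to its own inverse.

\begin{prop}\label{prop:involution}
Assume that $\mathrm{char}\,\Bbbk\neq2$, and let $\varphi\in\Cr_n(\Bbbk)$ have order $2$. For some $N$, the map $\varphi\times\id$ is conjugate in $\Cr_N(\Bbbk)$ to the transformation defined by a non-degenerate polar system.
\end{prop}
\begin{proof}
Carry out the construction of Sections~\ref{sect:syz} and~\ref{sect:Phi} with $q=p$. Then $\lambda_u(Y)=J(\mu_u(Y))$. Exchanging $(X,s)$ with $(Y,t)$ turns $F_l$ into
\[
\sum_ut_{lu}\,J(\mu_u(X))-\sum_us_{lu}\,\mu_u(Y)=-J(F_l).
\]
In a basis of $U$ consisting of eigenvectors of $J$, the system \eqref{eqn:key} is therefore polar. In particular, $\Phi^2=\id$.

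The automorphism $\Phi^*$ restricts to the involution $\varphi^*$ of $K=\Bbbk(x)$, and it acts semilinearly on the $K$-vector space spanned by the variables $s_{lu}$. By Galois descent, this space has a basis of invariant vectors. Using that basis as fiber coordinates conjugates $\Phi$ to $\varphi\times\id$.
\end{proof}

\subsection{The commutator subgroup}
Denote by $\Cr_\infty'$ the commutator subgroup of $\Cr_\infty(\Bbbk)$. Let $\pi_n\in\Cr_{2n}(\Bbbk)$ be the exchange of the two blocks of $n$ variables. For even $n$ it is an even permutation, so it lies in $\Cr'_\infty$. For any $g\in\Cr_n(\Bbbk)$, we have
\begin{equation}\label{eqn:whitehead}
g\times g^{-1}=g\,\pi_n\,g^{-1}\pi_n^{-1}\in\Cr'_\infty.
\end{equation}
Moreover, conjugation by $g$ and conjugation by $g\times g^{-1}$ agree on $\Cr_n(\Bbbk)$.

\begin{prop}\label{prop:normal}
Every non-trivial subgroup $H\subset\Cr_\infty(\Bbbk)$ normalized by $\Cr'_\infty$ contains $\Cr'_\infty$. In particular, $\Cr'_\infty$ is simple.
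\end{prop}
\begin{proof}
By \eqref{eqn:whitehead} and the remark after it, $H$ is normal in $\Cr_\infty(\Bbbk)$. Choose $h\neq\id$ in $H\cap\Cr_n(\Bbbk)$ for some $n$, and a function $f\in\Bbbk(x)$ such that $e=f\circ h-f$ is non-zero. With one more variable $t$, put $\tau_f(x,t)=(x,t+f(x))$. Then
\[
h^{-1}\tau_f\,h\,\tau_f^{-1}=\tau_e\in H.
\]
Conjugating by $(x,t)\mapsto(x,t/e(x))$, we see that $H$ contains the translation $\tau_1$. For every $m>n$, this is a non-trivial element of the simple group $\PSL_{m+1}(\Bbbk)\subset\Cr_m(\Bbbk)$. So $H$ contains these groups, and with them all even permutations of the variables.

Any two elements $a,b$ of $\Cr_\infty(\Bbbk)$ lie in $\Cr_m(\Bbbk)$ for some even $m$. Then $a$ commutes with $\pi_mb\,\pi_m^{-1}$, and $\pi_m\in H$. Hence the quotient by $H$ is abelian.
\end{proof}

\begin{coro}\label{coro:simplegen}
The group $\Cr'_\infty$ is generated by the bilinear involutions $\iota_\beta(x,x')=(\beta^{-1}(x'),\beta(x))$, where $\beta\in\Cr_N(\Bbbk)$ is bilinear and $N$ is even. Every coset of $\Cr'_\infty$ in $\Cr_\infty(\Bbbk)$ contains a bilinear transformation.
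\end{coro}
\begin{proof}
If $B$ defines $\beta$, then the non-degenerate system $B(X,Y')=B(Y,X')=0$ defines $\iota_\beta$. Let $H$ be the group generated by these involutions. Since $\iota_\beta=\beta^{-1}\pi_N\beta$, we have $H\subset\Cr'_\infty$. Also, $H$ contains $\pi_N=\iota_{\id}$ and $\pi_N\circ\iota_\beta=\beta\times\beta^{-1}$.

Given $h\in H$ and a bilinear map $\beta$, choose an even $N$ such that both lie in $\Cr_N(\Bbbk)$. Then $\beta h\beta^{-1}$ is the conjugate of $h$ by $\beta\times\beta^{-1}\in H$. By Corollary~\ref{coro:main}, it follows that $H$ is normal. Proposition~\ref{prop:normal} gives $H=\Cr'_\infty$.

In view of Proposition~\ref{prop:extension}, the second assertion follows once we know that $\ell_G\in\Cr'_\infty$ for all $G\in\GL_m(\Bbbk(x))$. We may assume that $m\geq3$, so that $\SL_m(\Bbbk(x))$ is perfect. Then the class of $\ell_G$ in the abelianization is $\chi(\det G)$ for a homomorphism $\chi$ defined on $\Bbbk(x)^\times$. The monomial map $(s_1,s_2)\mapsto(s_1,s_1s_2)$ conjugates $(s_1,s_2)\mapsto(fs_1,s_2)$ to $(s_1,s_2)\mapsto(fs_1,fs_2)$. Thus $\chi(f)=\chi(f^2)$ for every $f$, and $\chi$ is trivial.
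\end{proof}

\begin{rema}
Pseudo-regularizable maps generate a non-trivial normal subgroup of $\Cr_\infty(\Bbbk)$, which must contain $\Cr'_\infty$. So in the stable group the only obstructions to being a product of such maps are additive invariants, like the one in \cite{SL}. Each value of such an invariant is attained on a single bilinear map.
\end{rema}

\section{Lifting Cremona transformations}\label{sect:lift}

\subsection{Lifting the coefficients}

\begin{coro}\label{coro:lift}
For every surjection of local rings $R\to R'$, the homomorphism $\Cr_\infty(R)\to\Cr_\infty(R')$ is surjective.
\end{coro}
\begin{proof}
By Corollary~\ref{coro:main} over $R'$, it is enough to lift a bilinear transformation. Lift the coefficients of its system arbitrarily. Their residues do not change, so the lifted system is non-degenerate by Lemma~\ref{lemm:basic}.
\end{proof}

Every field of positive characteristic is the residue field of a discrete valuation ring of characteristic zero, so this proves Theorem~\ref{theo:lift}(1).

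\begin{rema}
Let $S\subset\bA^r$ be any closed subscheme and let $z\in S$. Apply Corollary~\ref{coro:lift} to $\cO_{\bA^r,z}\to\cO_{S,z}$. It shows that, after adding variables, every family of Cremona transformations parametrized by $S$ extends near $z$ to an open subset of $\bA^r$.
\end{rema}

\subsection{Lifting to non-commuting variables}
Let $F=\Bbbk\langle X_1,\ldots,X_N\rangle$ be the free associative algebra. Let $\Sigma$ be the set of square matrices over $F$ that become invertible over the commutative field $\Bbbk(X)$, and let $F_\Sigma$ be the ring obtained by inverting them universally. We use the following facts from \cite[Chapter 4]{Cohn}.
\begin{enumerate}
\item The ring $F_\Sigma$ is local, with residue field $\Bbbk(X)$.
\item The \emph{free skew field} $\cD$ contains $F$ and is generated by it. Every homomorphism from $F$ to a skew field extends to a local subring of $\cD$, in such a way that the kernel is the maximal ideal.
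\item A skew field generated by the image of a ring $\Lambda$ is determined, up to isomorphism over $\Lambda$, by the set of square matrices over $\Lambda$ that become invertible in it.
\end{enumerate}
A square matrix over a local ring is invertible if it is invertible modulo the maximal ideal. So (2) gives a homomorphism $F_\Sigma\to\cD$. Its image $\cO$ is a local ring with residue field $\Bbbk(X)$. An automorphism of $\cD$ \emph{lifts} $\psi\in\Cr_N(\Bbbk)$ if it maps $\cO$ onto itself and induces $\psi^*$ on the residue field.

\begin{coro}\label{coro:nc}
For every $\varphi\in\Cr_n(\Bbbk)$ there is $N\geq n$ such that $\varphi\times\id\in\Cr_N(\Bbbk)$ lifts to a $\Bbbk$-automorphism of $\cD$.
\end{coro}
\begin{proof}
By Corollary~\ref{coro:main}, it is enough to lift a bilinear map $\beta$. Read its system \eqref{eqn:system} in non-commuting variables, with each $X_j$ to the left of each $Y_l$. For fixed $X$, it is a linear system in $Y$ with coefficients on the left. For fixed $Y$, it is a linear system in $X$ with coefficients on the right. Since $\Delta$ and $\Delta'$ are non-zero, there are unique tuples $b,b'\in F_\Sigma^N$ such that
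\begin{equation}\label{eqn:nc}
B(X,b)=0,\qquad B(b',X)=0.
\end{equation}
Their residues are $\beta$ and $\beta^{-1}$. Hence the substitutions $X\mapsto b$ and $X\mapsto b'$ send the matrices in $\Sigma$ to invertible matrices, and extend to endomorphisms $\theta$ and $\theta'$ of $F_\Sigma$.

Applying $\theta$ to the second equation in \eqref{eqn:nc} gives $B(\theta(b'),b)=0$. The linear system $B(\,\cdot\,,b)=0$ has an invertible matrix, so comparison with the first equation shows that $\theta(b')=X$. Likewise, $\theta'(b)=X$. Thus $\theta$ is an automorphism of $F_\Sigma$.

By (2), every homomorphism from $F_\Sigma$ to a skew field factors through the residue field of a local subring of $\cD$ containing $\cO$. Consequently, a square matrix over $F_\Sigma$ is invertible over $\cD$ if and only if it becomes invertible under some homomorphism to a skew field. This condition is invariant under $\theta$. By (3), $\theta$ induces an automorphism of $\cD$, and this automorphism lifts $\beta$.
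\end{proof}

\section{Invariants of bilinear maps}\label{sect:c}
Here $\Bbbk=\bC$. We locate, inside our family of generators, the maps responsible for Theorem~\ref{theo:SL}.

For an algebraic set $Z$ of dimension at most $r$, let $[Z]_r$ be the formal sum of the birational classes of its $r$-dimensional components. Suppose that $\psi\in\Cr_N(\bC)$ restricts to an isomorphism $V\to V'$ of dense open subsets of $\bP^N$. The invariant of Lin and Shinder is
\[
c(\psi)=[\bP^N\setminus V']_{N-1}-[\bP^N\setminus V]_{N-1}.
\]
It is additive, and it does not depend on the choice of $V$ or of a birational model of $\bP^N$ \cite[Section 2]{SL}. Adding a variable multiplies each term by $\bP^1$. So $c$ induces a homomorphism $c_\infty$ from $\Cr_\infty(\bC)$ to the free abelian group on stable birational classes.

Let $B$ be a non-degenerate system. Regarding $X_0$ and $Y_0$ in \eqref{eqn:system} as homogeneous coordinates, we obtain its zero locus $\Gamma_B\subset\bP^N\times\bP^N$. The closure of the graph of $\beta$ is a component of $\Gamma_B$. By Bertini's theorem, it is the only one when $B$ is general.

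\begin{prop}\label{prop:irreducible}
If $\Gamma_B$ is irreducible, then $c(\beta)=0$.
\end{prop}
\begin{proof}
The fibers of both projections $\pr_i\colon\Gamma_B\to\bP^N$ are non-empty linear spaces. Let $E_i$ be the union of the positive-dimensional fibers of $\pr_i$. It is a proper closed subset of $\Gamma_B$, away from which $\pr_i$ is an isomorphism onto its image. By irreducibility, $\dim E_i\leq N-1$, and so $\dim\pr_i(E_i)\leq N-2$. Taking for $V$ and $V'$ the two images of $\Gamma_B\setminus(E_1\cup E_2)$, we get
\[
c(\beta)=[E_1\setminus E_2]_{N-1}-[E_2\setminus E_1]_{N-1}=[E_1]_{N-1}-[E_2]_{N-1}.
\]
For $a\in\bP^{N-1}$, let $B_a=\sum a_iB_i$, a bilinear form on $\bC^{N+1}\times\bC^{N+1}$. In $\bP^{N-1}\times\bP^N$, consider
\[
W_1=\{(a,x): B_a(x,\,\cdot\,)=0\},\qquad W_2=\{(a,y):B_a(\,\cdot\,,y)=0\}.
\]
Over the locus of points $x$ where the $N$ linear forms $B_i(x,\,\cdot\,)$ have rank $N-r$, with $r\geq1$, the set $E_1$ is a Zariski locally trivial $\bP^r$-bundle and $W_1$ is a Zariski locally trivial $\bP^{r-1}$-bundle. The same holds for $E_2$ and $W_2$. Hence $\dim W_i\leq N-2$ and
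\[
[E_i]_{N-1}=[W_i\times\bP^1]_{N-1},\qquad i=1,2.
\]
Finally, over the locus of points $a$ where the square matrix $B_a$ has corank $r\geq1$, both $W_1$ and $W_2$ are Zariski locally trivial $\bP^{r-1}$-bundles. Therefore $[W_1]_{N-2}=[W_2]_{N-2}$, and $c(\beta)=0$.
\end{proof}

\begin{coro}
There is a finite-dimensional complex algebra $A$ whose inversion $\sigma_A$ is not a product of pseudo-regularizable maps, in any number of variables. Moreover, $\Cr_\infty(\bC)$ is not generated by pseudo-regularizable maps together with the bilinear maps for which $\Gamma_B$ is irreducible.
\end{coro}
\begin{proof}
The transformation $\psi\in\Cr_4(\bC)$ of Hassett and Lai \cite{HL} satisfies $c_\infty(\psi)=[S]-[S']$, where $S$ and $S'$ are non-isomorphic K3 surfaces, see \cite{SL,LZ}. Such surfaces are not stably birational, so $c_\infty\neq0$. The homomorphism $c_\infty$ vanishes on pseudo-regularizable maps, and in particular on affine linear ones. By Theorem~\ref{theo:main}, it is therefore non-zero on some $\sigma_A$. The second assertion follows from Proposition~\ref{prop:irreducible}.
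\end{proof}

\end{document}
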